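\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,fullpage,times}

\newtheorem{thm}{Theorem}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\mb}[1]{\mathbf{#1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Xt}{\widetilde{X}_n}
\newcommand{\pf}{\noindent\emph{Proof.}\ }
\newcommand{\qed}{\hfill$\square$}

\begin{document}

\title{Pareto records in the simplex: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hwang and Tsai found the asymptotic mean and variance of the number
of Pareto records among $n$ independent uniform points of the
$d$-dimensional simplex, and proved a central limit theorem with a
rate. We give short and complete proofs of these results. The mean
is a telescoping sum, the variance follows by monotone convergence
from an exact formula, and the rate comes from Stein's method on
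dyadic cells. The argument also shows that the variance constant is
positive in every dimension, and it restores a constant term missing
from the expansion of the mean.
\end{abstract}

\section{Introduction}

Among $n$ independent observations from a continuous distribution on
the line, the record indicators are independent, and the limit
theory of their sum is immediate. In higher dimensions this
independence is lost, and even the variance takes work. The main
results of Hwang and Tsai \cite[Theorems 1 and 2]{HT10} settle the
case of Pareto records in a simplex. This paper gives a simpler proof
of both theorems. The chain records and dominating records also
studied in \cite{HT10} are not considered here.

\paragraph{Dominance and Pareto records.}
For $\mb{x},\mb{y}\in\mathbb{R}^d$, write $\mb{x}\prec\mb{y}$, and
say that $\mb{y}$ \emph{dominates} $\mb{x}$, if $x_i<y_i$ for all
$i$. A term of a sequence is a \emph{Pareto record}, or simply a
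\emph{record}, if no earlier term dominates it. It is a
\emph{maximum} if no term at all dominates it. Attaching arrival
times to the terms turns the records into the maxima of a sample
with one more coordinate; see \cite{Gnedin07,HT10}.

\paragraph{Earlier results and methods.}
Normal approximations for the number of maxima are known for planar
regions \cite{BHT03,BX01} and for hypercubes \cite{BDHT05}. For
records in the simplex, the variance is computed in \cite{HT10}
through majorization estimates taken from \cite{BDHT05}, followed by
four successive changes of variables in integrals of dimension
$2d+2$. The central limit theorem is reduced there to a Poisson
sample, for which the reader is referred to the Stein argument of
\cite{BDHT05}. I know of no other proof of these two theorems.

Lachi\`eze-Rey, Schulte and Yukich \cite{LSY19} later obtained rates
without logarithms for maxima. Their general theorem asks for scores
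that decay exponentially away from a given set. Records do not behave
in this way near the upper face of the simplex, because an early
point may be a record wherever it lies. More flexible
Malliavin--Stein bounds for Poisson samples appear in
\cite{BM22,TY26}. None of this theory is needed below.

\paragraph{Results and ideas of proof.}
Let $X_n$ be the number of records, $N:=n^{1-1/d}$ and
$m_d:=\frac d{d-1}\Gamma(\frac1d)$. The table lists what is proved
and how.
\begin{center}
\begin{tabular}{|l||l|l|}\hline
 & Result & Method\\ \hline\hline
Mean & exact formula; $m_dN+\cdots+O(n^{-1/d})$ & telescoping\\ \hline
Variance & $(v_d+o(1))N$ with $0<v_d<\infty$ & monotone convergence\\ \hline
Normal rate & $O\bigl(N^{-1/4}\log n+(n^{-1}\log n)^{1/d}\bigr)$
 & dyadic cells\\ \hline
\end{tabular}
\end{center}
The constant $v_d$ is that of \cite{HT10}. The rate there has
$(\log n)^2$ in place of $\log n$ in the first term. The expansion
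of the mean in the arXiv version of \cite{HT10} needs a correction,
explained after the proof of Theorem~\ref{thm-moments}.

Two observations shorten the work. First, the variance involves a
pair of points only through three numbers, whose joint law is
exactly of Dirichlet type. No integral over the simplex then has to
be approximated. Second, if the simplex is cut into cells whose size
is proportional to their distance from the upper face, then the
number of records in each cell has a geometric tail.

From \cite{HT10} we keep the arrival times, the classification of
pairs by the signs of their coordinate differences, and the total
variation comparison with a Poisson sample. The inequality
\eqref{stein} is the classical one for local dependence
\cite{BR89,Stein86}. Its use on many scales at once, with each
product of two summands assigned to the coarser one, is close to the
method of Fischer \cite{Fischer19}.

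\paragraph{Plan of the paper.}
Section~\ref{sec-moments} treats the mean and the variance.
Section~\ref{sec-clt} treats the limit law and ends with a remark on
maxima.

\section{Mean and variance of the number of Pareto records}
\label{sec-moments}

Fix $d\ge2$; all implied constants depend only on $d$. Distances are
measured in the norm $\|\mb{x}\|:=\sum_i|x_i|$. Let $\mu$ be the
uniform distribution on
$S_d:=\{\mb{x}\in[0,\infty)^d:\|\mb{x}\|\le1\}$, and let $X_n$ count
the records in a sequence of $n$ independent points with law $\mu$.
Call $h(\mb{x}):=1-\|\mb{x}\|$ the \emph{depth} of $\mb{x}$. Under
$\mu$, the depth has density $d(1-t)^{d-1}$ on $[0,1]$. The points
of $S_d$ that dominate $\mb{x}\in[0,\infty)^d$ form a smaller
simplex, of $\mu$-measure $h(\mb{x})_+^d$, where $t_+:=\max(t,0)$.

Let $\rho_k$ be the image of Lebesgue measure on $[0,\infty)^k$ under
the sum of the coordinates. Thus
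$\rho_k(\mathrm{d}r)=r^{k-1}\dd r/(k-1)!$ for $k\ge1$, and $\rho_0$
is the unit mass at $0$. For $0\le\ell\le d$, put
\begin{align*}
    K_\ell(t,r,s)&:=e^{-u(t+r)^d-v(t+s)^d}\times
    \begin{cases}-1,&\ell=0,\\ e^{vt^d}-1,&\ell\ge1,\end{cases}\\
    I_\ell(u,v)&:=\int_{[0,\infty)^3}K_\ell(t,r,s)\dd t\,
    \rho_{d-\ell}(\mathrm{d}r)\,\rho_\ell(\mathrm{d}s).
\end{align*}
As usual, $H_k:=\sum_{1\le i\le k}1/i$ and $\gamma$ is Euler's
constant.

\begin{thm}\label{thm-moments}
As $n\to\infty$,
\begin{align}
\begin{split}\label{mean}
    \E[X_n]&=\sum_{0\le j\le d-2}\binom{d-1}{j}(-1)^j\,
    \Gamma\Bigl(\frac{j+1}d\Bigr)\frac{d}{d-1-j}\,n^{(d-1-j)/d}\\
    &\qquad+(-1)^{d-1}\bigl(\log n+\gamma+dH_{d-1}\bigr)+O(n^{-1/d}),
\end{split}\\
    \V[X_n]&=(v_d+o(1))\,n^{1-1/d},\label{var}
\end{align}
where the constant
\begin{equation}\label{vd}
    v_d:=m_d+2d\cdot d!\sum_{0\le\ell\le d}\binom d\ell
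    \iint_{0<v<u<1}I_\ell(u,v)\dd u\dd v
\end{equation}
is finite and positive.
\end{thm}

The terms $1\le\ell<d$, $\ell=d$ and $\ell=0$ of \eqref{vd} are, in
this order, the three integral terms in \cite[Theorem 1]{HT10}. To
see this, rename $(t,r,s)$ as $(x,y,w)$ and use
$\frac{d\cdot d!}{(d-\ell-1)!\,(\ell-1)!}
=d^2(d-1)\binom{d-2}{\ell-1}$ and $\frac{d\cdot d!}{(d-1)!}=d^2$.

\medskip
\pf We compute the mean directly, and the variance through a Poisson
sample.

\paragraph{The mean.}
With $\alpha_j:=(j+1)/d$ and $B$ the beta function, the $k$-th point
is a record with probability
\[
    \int_0^1d(1-t)^{d-1}(1-t^d)^{k-1}\dd t
    =\sum_{0\le j<d}\binom{d-1}j(-1)^jB(k,\alpha_j).
\]
We have $(1-\alpha)B(k,\alpha)=kB(k,\alpha)-(k-1)B(k-1,\alpha)$,
where the subtracted term is read as $1$ when $k=1$. Also
$B(k,1)=1/k$. Summing over $k\le n$ gives
\begin{equation}\label{exact-mean}
    \E[X_n]=\sum_{0\le j\le d-2}\binom{d-1}j(-1)^j\,
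    \frac{nB(n,\alpha_j)-1}{1-\alpha_j}+(-1)^{d-1}H_n.
\end{equation}
Now $nB(n,\alpha)=\Gamma(\alpha)n^{1-\alpha}+O(n^{-\alpha})$ and
$H_n=\log n+\gamma+O(1/n)$. With $i=d-1-j$, the terms $-1$ in
\eqref{exact-mean} contribute
$(-1)^{d}d\sum_{1\le i<d}\binom{d-1}i(-1)^i/i=(-1)^{d-1}dH_{d-1}$.
This proves \eqref{mean}.

\paragraph{Passage to a Poisson sample.}
Let the points arrive at independent uniform times in $[0,1]$, and
put $\nu:=\mu\otimes\mathrm{Leb}$. A point $\mb{q}=(\mb{x},u)$ is
then a record exactly when no sample point lies in
\[
    U(\mb{q}):=\{(\mb{y},v)\in S_d\times[0,1]:
    \mb{x}\prec\mb{y},\ v<u\},
    \qquad \nu(U(\mb{q}))=u\,h(\mb{x})^d.
\]
Let $\Xt$ count the records of a Poisson process with intensity
$n\nu$.

Take independent points $\mb{q}_1=(\mb{x},u)$ and
$\mb{q}_2=(\mb{y},v)$ with law $\nu$. Let $a$, $b$, $c$ be the
$\nu$-measures of $U(\mb{q}_1)$, $U(\mb{q}_2)$ and their
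intersection. Let $\chi$ be the indicator that
$\mb{q}_1\notin U(\mb{q}_2)$ and $\mb{q}_2\notin U(\mb{q}_1)$. Then
\begin{align*}
    \E[X_n]&=n\,\E[(1-a)^{n-1}],&
    \E[X_n(X_n-1)]&=n(n-1)\,\E[\chi(1-a-b+c)^{n-2}],\\
    \E[\Xt]&=n\,\E[e^{-na}],&
    \E[\Xt(\Xt-1)]&=n^2\,\E[\chi e^{-n(a+b-c)}],
\end{align*}
the second line being the average of the first over a Poisson sample
size. For $\lambda>0$,
\begin{equation}\label{laplace}
    \E[e^{-\lambda a}]\le d\int_0^1\!\!\int_0^\infty
    e^{-\lambda ut^d}\dd t\dd u=m_d\lambda^{-1/d}.
\end{equation}
Since $0\le e^{-z}-(1-z)\le z^2$, we have, uniformly for $0\le z\le1$
and $k\in\{1,2\}$,
\[
    (1-z)^{n-k}=e^{-nz}\bigl(1+O(z+nz^2)\bigr)
    =e^{-nz}+O(n^{-1}e^{-nz/2}).
\]
Apply this with $z=a$, and with $z=a+b-c\ge(a+b)/2$. By
\eqref{laplace}, the two means differ by $O(n^{-1/d})$, and the two
factorial moments differ by $O(n\,\E[e^{-na/4}]^2)=O(n^{1-2/d})$. As
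both means are $O(N)$, it follows that
\begin{equation}\label{transfer}
    \E[X_n]=\E[\Xt]+O(n^{-1/d}),\qquad
    \V[X_n]=\V[\Xt]+O(n^{-1/d}N).
\end{equation}

\paragraph{The variance.}
The formulas above give
\begin{equation}\label{poisson-var}
    \V[\Xt]=\E[\Xt]
    +n^2\,\E\bigl[\chi e^{-n(a+b-c)}-e^{-n(a+b)}\bigr].
\end{equation}
By symmetry, we may restrict the last expectation to $v<u$ and double
it. Write $\vee$ and $\wedge$ for the coordinatewise maximum and
minimum, and set
\[
    \ell:=\#\{i:x_i>y_i\},\quad t:=h(\mb{x}\vee\mb{y}),\quad
    r:=\sum_i(y_i-x_i)_+,\quad s:=\sum_i(x_i-y_i)_+.
\]
Then
\[
    a=u(t+r)^d,\qquad b=v(t+s)^d,\qquad c=vt_+^d,\qquad
    \|\mb{x}\wedge\mb{y}\|=1-t-r-s,
\]
and almost surely $\chi=0$ if and only if $\ell=0$. If $t<0$, then
$c=0$ and $\ell\ne0$, so the bracket in \eqref{poisson-var} vanishes.
If $t\ge0$, the bracket equals
$K_\ell(n^{1/d}t,n^{1/d}r,n^{1/d}s)$.

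Fix one of the $\binom d\ell$ choices of the set $\{i:x_i>y_i\}$. The
$2d$ numbers $x_i\wedge y_i$ and $|x_i-y_i|$ are then
volume-preserving coordinates for $(\mb{x},\mb{y})$. Their only
constraints are that they be nonnegative and that $t\ge0$, since this
already puts $\mb{x}$ and $\mb{y}$ in $S_d$. The quantities
$1-t-r-s$, $r$ and $s$ are sums of disjoint groups of $d$, $d-\ell$
and $\ell$ of these coordinates. The pair $(\mb{x},\mb{y})$ has
density $d!^2$, so on $\{t\ge0\}$ the joint law of $(\ell,t,r,s)$ is
\[
    d\cdot d!\binom d\ell(1-t-r-s)_+^{d-1}\dd t\,
    \rho_{d-\ell}(\mathrm{d}r)\,\rho_\ell(\mathrm{d}s).
\]
The measure $\mathrm{d}t\,\rho_{d-\ell}\,\rho_\ell$ is homogeneous of
degree $d+1$, and $n^2n^{-(d+1)/d}=N$. Rescaling by $n^{1/d}$
therefore turns \eqref{poisson-var} into the identity
\begin{multline*}
    \frac{\V[\Xt]-\E[\Xt]}{N}
    =2d\cdot d!\sum_{0\le\ell\le d}\binom d\ell
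    \iint_{0<v<u<1}\int_{[0,\infty)^3}K_\ell(t,r,s)\\
    \times\Bigl(1-\frac{t+r+s}{n^{1/d}}\Bigr)_+^{d-1}\dd t\,
    \rho_{d-\ell}(\mathrm{d}r)\,\rho_\ell(\mathrm{d}s)\dd u\dd v.
\end{multline*}
Each $K_\ell$ has constant sign, and the factor containing $n$
increases to $1$. Since $\E[\Xt]\sim m_dN$, monotone convergence and
\eqref{transfer} give \eqref{var}, once the integrals in \eqref{vd}
are known to be finite.

\paragraph{The constant.}
Let $\ell\ge1$. The inequalities $e^z-1\le ze^z$ and
$(t+r)^d\ge t^d+r^d$ give $0\le K_\ell\le vt^de^{-ut^d-ur^d-vs^d}$.
This bound factorizes, and scaling each variable shows that, for
$v\le u$,
\[
    0<I_\ell(u,v)=O\bigl((v/u)^{1-\ell/d}u^{-1-1/d}\bigr)
    =O(u^{-1-1/d}).
\]
For $\ell=0$, use $|K_0|\le e^{-u(t+r)^d}$ and
$\rho_1*\rho_d=\rho_{d+1}$ to get
\begin{equation}\label{I0}
    |I_0(u,v)|\le\int_0^\infty e^{-uz^d}\frac{z^d}{d!}\dd z
    =\frac{\Gamma(1+1/d)}{d\cdot d!}\,u^{-1-1/d}.
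\end{equation}
The integral of $u^{-1-1/d}$ over $0<v<u<1$ is $d/(d-1)$. Hence all
terms of \eqref{vd} are finite, and $v_d>m_d-\frac2dm_d\ge0$. \qed

\paragraph{Remark.}
The term $(-1)^{d-1}dH_{d-1}$ of \eqref{mean} is absent from
Theorem~1 in the arXiv version of \cite{HT10}, although the error
claimed there is $O(n^{-1/d})$. It is lost when an integral over
$[0,nz]$ is extended to $[0,\infty)$, which is not accurate for $z$
of order $1/n$. As a check, for $d=2$ formula \eqref{exact-mean}
reads $\E[X_n]=2nB(n,\frac12)-H_n-2$. This gives the correct values
$1$ and $11/6$ for $n=1$ and $n=2$.

\section{Asymptotic normality of the number of Pareto records}
\label{sec-clt}

Let $G$ be a standard normal variable and $\Phi$ its distribution
function. For a random variable $\xi$, write
$\|\xi\|_p:=(\E|\xi|^p)^{1/p}$. We quote two standard facts.
\begin{itemize}
\item[(A)] The total variation distance between the binomial law with
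parameters $n,p$ and the Poisson law with mean $np$ is at most $p$
\cite[Theorem 1]{BH84}.
\item[(B)] If $g$ is $1$-Lipschitz, then the equation
$f'(w)-wf(w)=g(w)-\E[g(G)]$ has a bounded solution $f$ such that
$|f'|\le1$ and $f'$ is $2$-Lipschitz \cite[Lemma 2.4]{CGS11}.
\end{itemize}

\begin{thm}\label{thm-clt}
As $n\to\infty$,
\begin{equation}\label{clt}
    \sup_x\left|\Prob\left(\frac{X_n-\E[X_n]}{\sqrt{\V[X_n]}}<x\right)
    -\Phi(x)\right|
    =O\Bigl(n^{-(d-1)/(4d)}\log n+n^{-1/d}(\log n)^{1/d}\Bigr).
\end{equation}
\end{thm}

\pf Put $\sigma^2:=\V[\Xt]$ and $W:=(\Xt-\E[\Xt])/\sigma$. By
Theorem~\ref{thm-moments} and \eqref{transfer}, $\sigma^2\asymp N$.

\paragraph{Reduction to the Poisson sample.}
This step follows \cite{HT10}. Let $\tau:=2n^{-1}\log n$ and
$D:=\{\mb{q}:\nu(U(\mb{q}))\le\tau\}$. In either sample, the expected
number of records outside $D$ is at most $ne^{-(n-1)\tau}=O(1/n)$.
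Since $U(\mb{q})\subset D$ for $\mb{q}\in D$, the records in $D$ are
determined by the points in $D$. Given their number, these points are
independent and uniform on $D$ in both samples. By (A) and
\eqref{laplace}, the total variation distance between $X_n$ and $\Xt$
is therefore at most
\[
    \nu(D)+O(1/n)\le e\,\E[e^{-a/\tau}]+O(1/n)=O(\tau^{1/d}).
\]
Up to this error, the probability in \eqref{clt} equals $\Prob(W<y)$,
where $y=x(1+O(n^{-1/d}))+O(n^{-1/d})$ by \eqref{transfer}. Also
$\Phi(y)-\Phi(x)=O(n^{-1/d})$ uniformly in $x$. It remains to prove
\begin{equation}\label{goal}
    \sup_y|\Prob(W<y)-\Phi(y)|=O(N^{-1/4}\log n).
\end{equation}

\paragraph{Dyadic cells.}
Let $L:=\lceil d^{-1}\log_2n\rceil$ and $\theta:=2^{d-1}$, so that
$\theta^L\asymp N$. Divide $S_d$ into layers: layer $k$ is
$\{2^{-k}<h\le2^{1-k}\}$ for $1\le k<L$, and layer $L$ is
$\{h\le2^{1-L}\}$. Cut layer $k$ by a grid of half-open cubes of side
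$2^{-k-1}/d$, and call the nonempty pieces \emph{cells of level} $k$.
In each cell $Q$, choose a point $\mb{x}_Q$, and let $Y_Q$ count the
records of the Poisson sample located in $Q$. We need three
properties.
\begin{itemize}
\item[(i)] $\Prob(Y_Q\ge j)\le2^{-j}$ for every cell $Q$ and integer
$j\ge0$.
\item[(ii)] If $Q$ has level $k$, then $Y_Q$ depends only on the
sample points located within distance $3\cdot2^{-k}$ of $\mb{x}_Q$.
\item[(iii)] For $0\le k\le j$, a ball of radius $O(2^{-k})$ contains
$O(\theta^{j-k})$ points $\mb{x}_Q$ of level $j$. In particular,
there are $O(\theta^j)$ cells of level $j$.
\end{itemize}
A cell $Q$ of level $k$ has diameter at most $2^{-k-1}$, and
$\mu(Q)\le2^{-(k+1)d}$. If $k=L$, the number of all sample points in
$Q$ is Poisson with mean at most $1/2$, which gives (i). If $k<L$,
the top corner of the cube of $Q$ has depth at least $2^{-k-1}$. The
set $Q^*$ of points of $S_d$ dominating this corner thus has
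$\mu(Q^*)\ge\mu(Q)$. No record occurs in $Q$ after the first arrival
in $Q^*$. So $Y_Q\ge j$ forces the first $j$ arrivals in $Q\cup Q^*$
to fall in $Q$, and (i) follows again.

Property (ii) holds because a point of $S_d$ dominating $\mb{x}\in Q$
is within distance $h(\mb{x})\le2^{1-k}$ of $\mb{x}$. For (iii), the
cubes in question are disjoint and have volume $\asymp2^{-jd}$. They
lie in the intersection of a ball of radius $O(2^{-k})$ with a slab
of width $O(2^{-j})$, which has volume $O(2^{-k(d-1)-j})$.

\paragraph{Sums over cells.}
Let $\mathcal{A}$ be a set of cells of level $k$. For
$Q\in\mathcal{A}$, let $\zeta_Q$ be a centered variable that depends
only on the sample points within distance $9\cdot2^{-k}$ of
$\mb{x}_Q$. Then
\begin{equation}\label{one-level}
    \Bigl\|\sum_{Q\in\mathcal{A}}\zeta_Q\Bigr\|_p
    =O\Bigl(\sqrt{\#\mathcal{A}}\,\max_Q\|\zeta_Q\|_p\Bigr)
    \qquad(p=2,4).
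\end{equation}
Indeed, by (iii) each of these balls meets $O(1)$ of the others, so
$\mathcal{A}$ splits into $O(1)$ classes with pairwise disjoint
balls. Within a class the $\zeta_Q$ are independent, and the bound
follows on expanding the $p$-th power.

Put $\xi_Q:=Y_Q-\E[Y_Q]$, so that $\sigma W=\sum_Q\xi_Q$, and
$\|\xi_Q\|_4=O(1)$ by (i). Call two cells \emph{neighbors} if their
balls in (ii) meet; each cell is its own neighbor. Let $R_Q$ be the
sum of $\xi_{Q'}$ over the neighbors $Q'$ of $Q$. Then $\xi_Q$ is
independent of $\sigma W-R_Q$. For $Q$ of level $k$, let $Z_Q$ be the
same sum with weight $0$, $1$ or $2$ according as the level of $Q'$
is less than, equal to or greater than $k$. Assigning each pair of
neighbors to its coarser member gives
\[
    T:=\sum_Q\xi_QR_Q=\sum_Q\xi_QZ_Q,\qquad \E[T]=\sigma^2.
\]
By (iii), a cell $Q$ of level $k$ has $O(1)$ neighbors on each level
$j<k$, and $O(\theta^{j-k})$ on each level $j\ge k$. Applying
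\eqref{one-level} level by level and summing a geometric series, we
get
\[
    \|Z_Q\|_4=O\bigl(\theta^{(L-k)/2}\bigr),\qquad
    \|R_Q\|_4=O\bigl(\theta^{(L-k)/2}+L\bigr).
\]
The product $\xi_QZ_Q$ depends only on the sample points within
distance $9\cdot2^{-k}$ of $\mb{x}_Q$. So \eqref{one-level} applies
to $\xi_QZ_Q-\E[\xi_QZ_Q]$ with $p=2$. With the Cauchy--Schwarz
inequality, this yields
\begin{equation}\label{two-bounds}
\begin{split}
    \sqrt{\V[T]}
    &=O\Bigl(\sum_{1\le k\le L}\theta^{k/2}\theta^{(L-k)/2}\Bigr)
    =O(L\sqrt N),\\
    \sum_Q\E\bigl[|\xi_Q|R_Q^2\bigr]
    &=O\Bigl(\sum_{1\le k\le L}\theta^k(\theta^{L-k}+L^2)\Bigr)
    =O(L^2N).
\end{split}
\end{equation}

\paragraph{Stein's method.}
Let $g$ and $f$ be as in (B). Since $\xi_Q$ is centered and
independent of $W-R_Q/\sigma$,
\[
    \E[Wf(W)]=\frac1\sigma\sum_Q
    \E\bigl[\xi_Q\bigl(f(W)-f(W-R_Q/\sigma)\bigr)\bigr].
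\]
Now use $|f(w)-f(w-z)-zf'(w)|\le z^2$, together with $|f'|\le1$ and
$\E[T]=\sigma^2$. This gives
\begin{equation}\label{stein}
    |\E[g(W)]-\E[g(G)]|=|\E[f'(W)-Wf(W)]|
    \le\frac{\sqrt{\V[T]}}{\sigma^2}
    +\frac1{\sigma^3}\sum_Q\E\bigl[|\xi_Q|R_Q^2\bigr].
\end{equation}
By \eqref{two-bounds}, the right side is $O(L^2/\sqrt N)$. Finally,
bound the indicator of $(-\infty,y)$ above and below by
$\varepsilon^{-1}$-Lipschitz functions with values in $[0,1]$ that
agree with it outside $[y-\varepsilon,y+\varepsilon]$. Then the left
side of \eqref{goal} is $O(\varepsilon+L^2/(\varepsilon\sqrt N))$,
and the choice $\varepsilon=LN^{-1/4}$ proves \eqref{goal}. \qed

\paragraph{Remark.}
The same proofs apply to the number $M_n$ of maxima: drop the time
constraint from $U(\mb{q})$ and set $u=v=1$. Then $\chi=0$ for both
$\ell=0$ and $\ell=d$, and
\[
    \frac{\V[M_n]}N\to\Gamma\Bigl(\frac1d\Bigr)
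    +d\cdot d!\Bigl(2I_0(1,1)
    +\sum_{1\le\ell<d}\binom d\ell I_\ell(1,1)\Bigr).
\]
This is the constant $\tilde v_d$ of \cite{HT10}, and it is positive
by \eqref{I0}. Every maximum is a record, so (i) remains true, and
\eqref{clt} holds for $M_n$ as well. For maxima, sharper rates are
known \cite{BHT03,LSY19}.

\end{document}
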